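\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Snaking singularities along arbitrary paths]
{Snaking singularities along arbitrary paths for the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K67; Secondary 35A21, 35B08, 35B40}


\begin{abstract}
Let $n\geq2$ and $(n-3)_+/(n-1)<m<1$. For any continuous path in $\R^n$ with unbounded past, we give a necessary and sufficient condition for $u_t=\Delta u^m$ to have an entire solution which is strongly singular on the trail of the path. We classify such solutions that stay locally bounded as $t\to-\infty$, which is no restriction if $m>(n-2)/n$, and we determine their size everywhere up to a factor depending only on $n$ and $m$. Where the trail is a simple $C^1$ arc, we find their exact profile.
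\end{abstract}

\maketitle

\section{Introduction}
This paper concerns positive solutions of the fast diffusion equation
\begin{equation}\label{eq:fde}
	u_t=\Delta u^m,\qquad 0<m<1,
\end{equation}
in $\R^n$, $n\geq2$, which exist for all $t\in\R$ and blow up on the trail of a moving point $\theta(t)$, the head of the snake. We assume only the following.

\begin{condition}\label{con:path}
The map $\theta:\R\to\R^n$ is continuous, and it is unbounded on $(-\infty,0]$.
\end{condition}

Thus the head may halt, retreat or cross its trail, and its path may be nowhere differentiable. Put
\[
	\Gamma(t):=\overline{\{\theta(s);s\leq t\}},\qquad
	d(x,t):=\dist(x,\Gamma(t)),\qquad
	Q:=\{(x,t);d(x,t)>0\},
\]
\[
	p:=\frac1{1-m},\qquad m_*:=\frac{(n-3)_+}{n-1},\qquad m_c:=\frac{n-2}{n}.
\]

\begin{definition}\label{def:snake}
A function $u:\R^{n+1}\to(0,\infty]$, $u\not\equiv\infty$, is a \emph{snaking solution} if
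\begin{itemize}
\item[(i)] $u$ is a classical solution of \eqref{eq:fde} in $Q$ and a super-solution in $\R^{n+1}$;
\item[(ii)] for each $s\in\R$ and each compact set $E\subset\R^n\times(s,\infty)$, there is $c>0$ such that $u(x,t)\geq c\,d(x,s)^{-2p}$ on $E$.
\end{itemize}
Snaking solutions which agree on $Q$ are identified.
\end{definition}

Super-solutions are understood in the viscosity sense, see Section~\ref{sec:ingr}. This requirement excludes absorption at the head. It holds automatically if $u\to\infty$ at $\partial Q$ and $u=\infty$ outside $Q$. Property (ii) says that the singularity is strong.

Existence and size of snaking solutions are governed by
\begin{align}
	\lambda_*&:=\inf\left\{\lambda>0;\int_1^\infty
	\exp\left(-\frac{\lambda\, d(0,-\tau)^2}{\tau}\right)\frac{d\tau}{\tau}<\infty\right\},
	\label{eq:lambda}\\
	\Lambda(x,t)&:=\inf\left\{\lambda>0;\int_0^\infty
	\exp\left(-\frac{\lambda\, d(x,t-\tau)^2}{\tau}\right)\frac{d\tau}{\tau}\leq1\right\},
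	\label{eq:Lambda}
\end{align}
where $\inf\emptyset=\infty$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $n\geq2$ and $m_*<m<1$, and let $\theta$ satisfy Condition~\ref{con:path}. The following hold with a constant $C$ depending only on $n$ and $m$.
\begin{itemize}
\item[{\rm(i)}]
A snaking solution exists if and only if $\lambda_*<\infty$. Every snaking solution satisfies $u\geq C^{-1}\Lambda^p$ and $u\geq M_*:=(4m\lambda_*)^p$.
\item[{\rm(ii)}]
If $\lambda_*<\infty$, then for each $M\in[M_*,\infty)$ there is exactly one snaking solution $u_M$ such that $u_M(\cdot,t)\to M$ locally uniformly as $t\to-\infty$. It is nondecreasing in $t$, and
\begin{equation}\label{eq:two}
	C^{-1}(M+\Lambda^p)\leq u_M\leq C(M+\Lambda^p)\qquad\mbox{in }Q.
\end{equation}
\item[{\rm(iii)}]
Every snaking solution with
\begin{equation}\label{eq:past}
	\limsup_{t\to-\infty}\sup_{|x|\leq R}u(x,t)<\infty\qquad\mbox{for each }R>0
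\end{equation}
is one of the $u_M$. If $m>m_c$, then \eqref{eq:past} always holds, so there are no other snaking solutions.
\end{itemize}
\end{theorem}

For example, if $|\theta(t)|^2/(|t|\log\log|t|)\to\kappa\in[0,\infty]$ as $t\to-\infty$, then $\lambda_*=1/\kappa$. So the borderline for existence is the rate in the law of the iterated logarithm.

Next we describe the profile. For $x$ close to a regular $C^1$ arc of the path, let $\theta(s(x))$ be any nearest point of the arc. Write $r=r(x):=|x-\theta(s(x))|$, $c:=|\theta'(s(x))|$, $\sigma:=c(s(x)-t)$ and
\[
	U(x,t):=\left(\frac{A}{c\,(\sqrt{r^2+\sigma^2}+\sigma)}\right)^p,\qquad A:=m(2p-n+1).
\]
Note that $A>0$ precisely when $m>m_*$.

\begin{theorem}\label{th:profile}
In the setting of Theorem~\ref{th:main}, let $u$ be any snaking solution and let $s_*\leq t_*$. Assume that $\theta$ is $C^1$ near $s_*$, that $\theta'(s_*)\neq0$, and that $\theta(s)\neq\theta(s_*)$ for $s\in(-\infty,t_*]\setminus\{s_*\}$. Define $U$ by means of a short arc around $s_*$. Then
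\[
	u(x,t)/U(x,t)\to1\qquad\mbox{as }Q\ni(x,t)\to(\theta(s_*),t_*).
\]
In particular, $r(x)^2u^{1-m}(x,t)\to2A(t_*-s_*)$ if $s_*<t_*$.
\end{theorem}

We also determine when this convergence is uniform along the path. In the next theorem, nearest points are taken on the whole curve, and
\[
	N_\delta:=\{(x,t);0<r(x)\leq\delta,\ s(x)\leq t+\delta\}.
\]

\begin{theorem}\label{th:uniform}
Let $n\geq2$ and $m_*<m<1$. Assume that $\theta'$ is bounded and uniformly continuous and that, for some $\kappa>0$,
\begin{equation}\label{eq:chord}
	|\theta(t)-\theta(s)|\geq4\kappa\min\{1,|t-s|\}\qquad\mbox{for }s,t\in\R.
\end{equation}
Then the following are equivalent.
\begin{itemize}
\item[{\rm(a)}]
There is a positive solution $u\in C^{2,1}(Q)$ with $C^{-1}U\leq u\leq CU$ on $N_\delta$ for some $C,\delta>0$.
\item[{\rm(b)}]
For some $\lambda>0$,
\[
	\sup_{t\in\R}\int_1^\infty\exp\left(-\frac{\lambda\,d(\theta(t),t-\tau)^2}{\tau}\right)\frac{d\tau}{\tau}<\infty.
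\]
\item[{\rm(c)}]
We have $\lambda_*<\infty$, and for all $M\geq M_*$ and $\varepsilon>0$ there is $\delta>0$ such that $(1-\varepsilon)U\leq u_M\leq(1+\varepsilon)U$ on $N_\delta$.
\end{itemize}
\end{theorem}

Condition (b) holds, for instance, if $|\theta(t)-\theta(s)|\geq\kappa|t-s|^\gamma$ for $|t-s|\geq1$ with some $\gamma>1/2$.

Let us compare these results with earlier work. Snaking singularities, the profile $U$ and the exponent $m_*$ were found by Fila, King, Takahashi and Yanagida \cite{FKTY}. They take $\theta(t)=\xi(ct)$, where $\xi$ is a unit-speed $C^3$ curve with bounded derivatives and a tubular neighborhood of fixed width. Their Theorem~1.1 asserts that, for each $\varepsilon$, some solution lies between $(1-\varepsilon)U$ and $(1+\varepsilon)U$ on a set $N_\delta$. They raise the questions of general paths, of cylindrical symmetry along the trail, and of the large-time behavior after the head stops. These are treated in Theorems~\ref{th:main} and \ref{th:profile} and in Proposition~\ref{pro:large}.

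Theorem~\ref{th:uniform} gives one solution for all $\varepsilon$. It also shows that \cite[Theorem~1.1]{FKTY} needs an additional hypothesis, namely (b). This hypothesis fails for a hairpin and for a double spiral, both of which are admitted there, see Section~\ref{sec:examples}. The gap is in Section~3.3 of the arXiv version, where the inner super-solution is taken to be bounded for $r_1<r<r_2$, although $U$ grows there like $|\sigma|^p$ as $\sigma\to-\infty$.

For $m>m_c$, Chasseigne and V\'azquez \cite{CV} developed the theory of the Cauchy problem with strong singularities and constructed solutions whose singular sets expand. Their radiation lemma shows that, in this range, (ii) of Definition~\ref{def:snake} follows for their extended solutions from non-integrability near each point of $\Gamma(t)$. Lemma~\ref{lem:rad} below is an analogue for curves which reaches down to $m_*$. Moving point singularities were constructed in \cite{FTY}, and their uniqueness was studied in \cite{FM}. For standing singularities, see \cite{FMTY,Hui,TY}. The integral in \eqref{eq:lambda} is of the type in the Kolmogorov--Petrovskii test for the heat equation \cite{Ab,Pe}.

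The idea of the proof is that every earlier piece of the snake creates a parabolic ball on which $u$ is large, and that the effect of these balls is transmitted essentially by the heat equation. We build super-solutions from ancient caloric functions, and we get matching lower bounds from a hitting estimate for Brownian motion. Uniqueness rests on a comparison principle which needs the two solutions to be comparable only up to a constant factor. The profile then follows by rescaling.

In Section~2 we collect explicit solutions. Section~3 contains the comparison functions and the comparison principle. Theorem~\ref{th:main} is proved in Section~4, and Theorems~\ref{th:profile} and \ref{th:uniform} in Section~5. Section~6 is a discussion. In Appendix~\ref{sec:app} we check that the range of $m$ cannot be enlarged.

\section{Explicit solutions}
We mostly work with $v=u^m$, and we apply the terms solution, super-solution and snaking solution to $v$ as well. With $\alpha:=2mp=2p-2$, equation \eqref{eq:fde} reads
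\[
	\cL v:=b(v)v_t-\Delta v=0,\qquad b(v):=v^{2/\alpha}/m.
\]
It is invariant under translations and under
\begin{equation}\label{eq:scale}
	v\mapsto(\varepsilon^2/T)^{\alpha/2}v(\varepsilon x,Tt),\qquad\varepsilon,T>0.
\end{equation}
We write $B(x,r)$ for open balls, and $B_r:=B(0,r)$.

\subsection{The traveling wave and the singular line}
Let $m>m_*$ and $a\in\R^n\setminus\{0\}$. The traveling wave of \cite[Section~2]{FKTY} is
\begin{equation}\label{eq:wave}
	u(x,t)=\left(\frac{A}{|a||x-ta|+a\cdot(x-ta)}\right)^p
	=\sup_{s<t}\left(\frac{2A(t-s)}{|x-sa|^2}\right)^p.
\end{equation}
The second equality follows from $\inf_{\tau>0}|y+\tau a|^2/\tau=2|a||y|+2a\cdot y$. It shows that \eqref{eq:wave} is a snaking solution for $\theta(t)=ta$. For $f=f(x)\geq0$ we have
\begin{equation}\label{eq:sep}
	\cL\big((t-s)^{\alpha/2}f\big)=(t-s)^{\alpha/2}\big(pf^{1/m}-\Delta f\big).
\end{equation}
This yields the solution with a standing singular line,
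\begin{equation}\label{eq:line}
	u(x,t)=\big(2At/\dist(x,\R a)^2\big)^p,\qquad t>0.
\end{equation}

\subsection{Separable super- and sub-solutions}
The function $f=(R/(R^2-|x|^2))^\alpha$ satisfies $\Delta f\leq C(n,m)f^{1/m}$ in $B_R$. Hence, for large $C_1=C_1(n,m)$, the Keller--Osserman type barrier
\begin{equation}\label{eq:z}
	z_{R,s}(x,t):=C_1(t-s)^{\alpha/2}\left(\frac{R}{(R^2-|x|^2)_+}\right)^\alpha,\qquad t>s,
\end{equation}
satisfies $\cL z_{R,s}\geq0$ in $B_R$. It is infinite outside $B_R$. Similarly, given $c>0$,
\begin{equation}\label{eq:ext}
	\varepsilon(t-s)^{\alpha/2}|x|^{-n-\alpha}
\end{equation}
is a sub-solution for $|x|>c$ if $\varepsilon=\varepsilon(n,m,c)$ is small. Finally, $\phi:=(1-|x|^2)^2$ is subharmonic near $\partial B_1$, so $\Delta\phi\geq-C_2p\phi^{1/m}$ in $B_1$ for some $C_2$. Therefore, for $M>0$,
\begin{equation}\label{eq:ball}
	\big(M^{1-m}-C_2(t-s)/R^2\big)^{\alpha/2}\phi(x/R)
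\end{equation}
is a sub-solution in $B_R$ as long as the first factor is positive.

\section{Comparison functions}
Limits of rescaled trails need not come from paths. We therefore allow any family $\{\Gamma(t)\}_{t\in J}$, with $J$ an open interval, of the following kind.

\begin{condition}\label{con:sets}
The sets $\Gamma(t)$ are nonempty and nondecreasing in $t$, and $\{(x,t);x\in\Gamma(t)\}$ is closed in $\R^n\times J$. Moreover, there are $K>0$ and $\nu\in[0,n)$ with $n-\nu<2p$ such that, for all $t\in J$, $y\in\Gamma(t)$ and $\rho>0$, the set $\Gamma(t)\cap\overline{B(y,\rho)}$ carries a probability measure $\mu$ with
\[
	\mu(B(x,r))\leq K(r/\rho)^\nu\qquad\mbox{for }x\in\R^n,\ r>0.
\]
\end{condition}

Snaking solutions on $\R^n\times J$ are defined as before. If $m>m_*$, every closed, connected, unbounded set has the last property with $\nu=1$ and $K=2$. Indeed, for $0<r<\rho$ take the lexicographically smallest point of the set at distance $r$ from $y$, and push forward the measure $dr/\rho$. In particular, Condition~\ref{con:path} implies Condition~\ref{con:sets}. Sections~3 and 4 use only the latter.

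\subsection{Ingredients}\label{sec:ingr}
A \emph{super-solution} is a lower semicontinuous function $v$ with values in $(0,\infty]$ such that $b(v)\varphi_t\geq\Delta\varphi$ at every finite local minimum of $v-\varphi$, where $\varphi\in C^{2,1}$. \emph{Monotone} will mean nondecreasing in $t$. If $v$ is monotone, then $\varphi_t\geq0$ at such a minimum. We use three standard facts.

First, let $E\subset\R^n\times[t_0,t_1]$ be compact and let $w\in C(E)$ satisfy $w\leq v$ on $\partial E\cap\{t<t_1\}$. Suppose that, on $\{w>v\}$, $w$ is a classical sub-solution with $w_t$ bounded below. Then $w\leq v$ in $E\cap\{t<t_1\}$. To see this, maximize $e^{-Nt}(w-v)-\varepsilon/(t_1-t)$ with $N$ large.

Second, let $v$ be a monotone super-solution. Let $z$ be monotone, continuous with values in $[0,\infty]$, and a classical super-solution where it is finite. Then $v+z$ is a super-solution, since at a touching point
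\[
	b(v+z)\varphi_t\geq b(v)(\varphi-z)_t+b(z)z_t\geq\Delta\varphi.
\]

Third, the lower limit $\liminf_{j\to\infty,\,(x',t')\to(x,t)}v_j(x',t')$ of super-solutions is a super-solution if it is positive \cite[Section~6]{CIL}. It is monotone if the $v_j$ are. Where the $v_j$ are classical solutions with locally uniform positive upper and lower bounds, a subsequence converges in $C^{2,1}_{\rm loc}$. By a \emph{limit} of the $v_j$ we mean the lower limit of such a subsequence.

If $R$ is nonnegative and nondecreasing and $g(\tau)=R(\tau)^2/\tau$, then
\begin{equation}\label{eq:g}
	\sigma g(\sigma)\leq\tau g(\tau)\quad(\sigma\leq\tau),\qquad
	\int_{e^{-N}\tau}^\tau e^{-\lambda g(\sigma)}\frac{d\sigma}\sigma\geq N\exp\big(-\lambda e^Ng(\tau)\big).
\end{equation}

\begin{lemma}\label{lem:lambda}
Let $J=\R$. The number $\lambda_*$ does not change if $d(0,-\tau)$ is replaced by $d(x,t-\tau)$. If $\lambda_*<\infty$, then $\Lambda$ is locally bounded in $Q$ and
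\begin{equation}\label{eq:fast}
	d(0,-\tau)/\sqrt\tau\to\infty\qquad\mbox{as }\tau\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
If $d(0,-\tau)$ stays bounded, all the integrals diverge. Otherwise, for $0<\varepsilon<1$ and large $\tau$,
\[
	(1-\varepsilon)d(0,-(1-\varepsilon)\tau)\leq d(x,t-\tau)\leq(1+\varepsilon)d(0,-(1+\varepsilon)\tau),
\]
locally uniformly in $(x,t)$. This proves the first claim. Let $\lambda_*<\infty$. Using also $d(x,t-\tau)\geq d(x,t)$ and dominated convergence, we see that the integral in \eqref{eq:Lambda} tends to $0$ as $\lambda\to\infty$, locally uniformly in $Q$. Finally, \eqref{eq:fast} follows from \eqref{eq:g} with $N=1$.
\end{proof}

\subsection{Super-solutions}
Let $0<\eta<1$, and let $\Omega$ be a finite set of unit vectors with $\max_{\omega\in\Omega}\omega\cdot x\geq\eta|x|$ for all $x$. Let $\ell>1$ and $\lambda>0$. Let $R$ be positive and nondecreasing on an interval $I\subset(0,\infty)$, with $\int_Ie^{-\lambda R(\sigma)^2/\sigma}d\sigma/\sigma<\infty$. For $t<0$ put
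\[
	D:=\frac{\eta^2}{4\ell\lambda},\qquad q(\sigma):=\frac{2\lambda R(\sigma)}{\eta\sigma},
\]
\[
	Z(x,t):=\frac2{\log\ell}\sum_{\omega\in\Omega}\int_I
	\exp\left(-\frac{\lambda R(\sigma)^2}\sigma+q(\sigma)\,\omega\cdot x+Dq(\sigma)^2t\right)\frac{d\sigma}\sigma.
\]

\begin{lemma}\label{lem:super}
The function $\overline v:=(m/D)^{\alpha/2}(1-Z^{1-m})_+^{-\alpha/2}$ is a monotone super-solution for $t<0$. If $[\tau/\ell,\tau]\subset I$ and $|x|\geq R(\tau)$, then $Z(x,-\tau)\geq2$. Moreover, $Z(\cdot,t)\to0$ locally uniformly as $t\to-\infty$.
\end{lemma}

\begin{proof}
Since $q|x|+Dq^2t\leq|x|^2/(4D|t|)$, the integral converges, and the last claim follows by dominated convergence. In the same way $Z$ is smooth, $Z_t=D\Delta Z>0$, and $|\nabla Z|^2\leq Z\Delta Z$ by the Cauchy--Schwarz inequality. Put $Y:=Z^{1-m}$. Then
\[
	\Delta Y\leq(1-m)Z^{-m}\Delta Z=Y_t/D,\qquad
	p|\nabla Y|^2=(1-m)Z^{-2m}|\nabla Z|^2\leq YY_t/D.
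\]
Hence, where $Y<1$,
\[
	\cL\overline v=mp\,(m/D)^{\alpha/2}(1-Y)^{-p-1}\big[Y_t/D-(1-Y)\Delta Y-p|\nabla Y|^2\big]\geq0.
\]
If $|x|\geq R(\tau)$, $t=-\tau$ and $\sigma\in[\tau/\ell,\tau]$, then for the best $\omega$ the exponent is at least
$-\lambda R(\sigma)^2/\sigma+\eta q(\sigma)R(\sigma)-D\ell\sigma q(\sigma)^2=0$. This gives $Z\geq2$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $R$ be positive and nondecreasing on $(0,\tau_0]$, and suppose that $\int_0^{\tau_0}e^{-\lambda R(\tau)^2/\tau}d\tau/\tau\leq1$. Let $v>0$ be continuous on
\[
	\{(y,t-\tau);|y-x|<R(\tau),\ 0<\tau\leq\tau_0\}\cup\{(x,t)\}
\]
and a classical solution in the interior. Then, with $C_0=C_0(n,m)$,
\[
	v(x,t)\leq\sup_{B(x,R(\tau_0))}v(\cdot,t-\tau_0)+C_0\lambda^{\alpha/2}.
\]
If $R$ is constant, one may take $\lambda=\tau_0/R^2$.
\end{lemma}

\begin{proof}
Assume $(x,t)=(0,0)$. Take $\Omega=\{\pm e_1,\dots,\pm e_n\}$, $\eta=n^{-1/2}$ and $\log\ell=8n$. Then $Z(0,\cdot)\leq1/2$, so $\overline v(0,\cdot)\leq C_0\lambda^{\alpha/2}$. The set $\{Z\leq1,\ -\tau_0\leq t\leq-\varepsilon\}$ is compact and lies in the domain of $v$. On this set compare $v$ with $\overline v$ plus the supremum, and let $\varepsilon\to0$. The last statement follows from $\int_1^\infty e^{-\sigma}d\sigma/\sigma<1/2$.
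\end{proof}

\subsection{Sub-solutions near $\Gamma(t)$}

\begin{lemma}\label{lem:sub}
There are $c_0>0$ and $\gamma<\alpha$, depending only on $n$, $m$, $\nu$ and $K$, with the following property. For $y\in\Gamma(s)$ and $0<\delta<\rho$, there is a nonnegative $f\in C^2(\overline{B(y,3\rho)})$, vanishing on the boundary, such that
\[
	f\geq c_0\rho^{-\alpha}\mbox{ in }B(y,2\rho),\qquad f\leq C_\rho\delta^{-\gamma},\qquad
	pf^{1/m}-\Delta f\leq C_\rho\delta^{-n}\mathbf 1_{\{d(\cdot,s)\leq\delta\}},
\]
where $C_\rho$ is independent of $\delta$.
\end{lemma}

\begin{proof}
By scaling, let $y=0$ and $\rho=1$. Mollify the measure from Condition~\ref{con:sets} at scale $\delta$. The resulting probability measure $\mu_\delta$ is supported in $B_2\cap\{d(\cdot,s)\leq\delta\}$, has density at most $C\delta^{\nu-n}$, and satisfies
\[
	\mu_\delta(B(x,r))\leq Cr^\nu\min\{1,(r/\delta)^{n-\nu}\}.
\]
Let $G$ be the Green operator of $-\Delta$ in $B_3$, and put $h:=G\mu_\delta$ and $r_i:=6\cdot2^{-i}$. Then $h\geq c_1>0$ in $B_2$, and
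\[
	h(x)\leq C\sum_{i\geq0}r_i^{2-n}\mu_\delta(B(x,r_i)),
\]
also when $n=2$. Since $n-\nu<2p$, we can choose $(n-\nu-2)_+<\gamma<\min\{\alpha,n-\nu\}$, and then $h\leq C\delta^{-\gamma}$. Since $\int\mu_\delta(B(x,r))dx=|B_r|$, we also have
\[
	\|h\|_{L^{1/m}}\leq C\sum_{i\geq0}r_i^{2-n+\nu(1-m)+nm}=C\sum_{i\geq0}r_i^{2-(n-\nu)/p}\leq C.
\]

Let $f$ solve $-\Delta f+pf^{1/m}=\varepsilon\mu_\delta$ in $B_3$ with zero boundary values. Then $0\leq f\leq\varepsilon h$ and
\[
	\|\varepsilon h-f\|_{L^1}=p\|Gf^{1/m}\|_{L^1}\leq C\varepsilon^{1/m}.
\]
Fix $\varepsilon$ small, independently of $\delta$, so that $f\geq c_1\varepsilon/2$ on at least half of $B_2$. The function $\min\{f,1\}$ is a nonnegative weak super-solution for $-\Delta+p$ in $B_3$. The weak Harnack inequality gives $f\geq c_0$ in $B_2$.
\end{proof}

\begin{lemma}\label{lem:rad}
Every snaking solution satisfies
\begin{equation}\label{eq:rad}
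	v(x,t)\geq c_0\left(\frac{t-s}{d(x,s)^2}\right)^{\alpha/2}\qquad\mbox{for }x\in\R^n\mbox{ and }s<t\mbox{ in }J.
\end{equation}
\end{lemma}

\begin{proof}
Let $s<s'<t<t'$ in $J$, and put $w:=(t-s')^{\alpha/2}f$ on $\overline{B(y,3\rho)}\times[s',t']$. Where $d(\cdot,s)\leq\delta$, we have $v\geq c\delta^{-\alpha}>w$ if $\delta$ is small, because $\gamma<\alpha$. Elsewhere $\cL w\leq0$ by \eqref{eq:sep}. Hence $v\geq w$. Take $y$ nearest to $x$, and let $\rho\downarrow d(x,s)$ and $s'\downarrow s$.
\end{proof}

\subsection{Lower bounds from the heat equation}
Fix $D>0$ and put $L:=(m/D)^{\alpha/2}$, so that $b(L)=1/D$. Let $v$ be a super-solution in $\R^{n+1}$. We call $(\psi,s)$ a \emph{minorant} if $\psi:\R^n\to[0,L]$ is continuous, vanishes at infinity, and $v(\cdot,t)\geq\psi$ for all $t\geq s$.

\begin{lemma}\label{lem:heat}
If $(\psi,s)$ is a minorant, then so is $(e^{\tau D\Delta}\psi,s+\tau)$ for $\tau>0$.
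\end{lemma}

\begin{proof}
Put $h(\cdot,\sigma):=e^{(\sigma-s)D\Delta}\psi$. If the claim fails, then for some $t_1$ and small $\delta>0$,
\[
	v(x,t)-h(x,\sigma)+\delta(\sigma-s)+\frac{\delta}{t_1-t},\qquad s\leq\sigma\leq t<t_1,
\]
attains a negative minimum. At this point $\sigma>s$ and $v<L$. Decreasing $\sigma$ shows that $h_\sigma\geq\delta$. Varying $x$, and varying $t$ and $\sigma$ together, we get
$b(v)(h_\sigma-\delta)\geq\Delta h=h_\sigma/D$. This contradicts $b(v)<1/D$.
\end{proof}

\begin{proposition}\label{pro:lower}
Let $J=\R$. Every snaking solution satisfies $v\geq(4m\lambda_*)^{\alpha/2}$ and $v\geq c\Lambda^{\alpha/2}$, where $c>0$ depends only on $n$, $m$, $\nu$ and $K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lambda}, it suffices to consider the point $(0,0)$. Put $g(\tau):=d(0,-\tau)^2/\tau$. Fix $\lambda,\sigma>0$ and $\ell>1$, and let
\[
	D:=\frac{\ell^2}{4\lambda},\qquad L=\left(\frac{4m\lambda}{\ell^2}\right)^{\alpha/2},\qquad
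	\tau_i:=\frac{16^i\sigma}\ell\quad(i\in\mathbb Z).
\]
The constants below may depend on $\ell$, but not on $\lambda$ or $\sigma$. Let $y_i\in\Gamma(-\ell\tau_i)$ be nearest to the origin. By \eqref{eq:rad}, there is a constant $\varepsilon\in(0,1)$ such that
\[
	v(x,t)\geq L\qquad\mbox{if }|x-y_i|\leq2\varepsilon\sqrt{2D\tau_i}\mbox{ and }t\geq-\tau_i.
\]
So there are minorants $(\chi_i,-\tau_i)$ with $\chi_i=L$ on $B(y_i,\varepsilon\sqrt{2D\tau_i})$.

Let $X$ be Brownian motion with generator $D\Delta$ started at $0$, and let $E_i$ be the event that $X(\tau_i)$ lies in this ball. Given $i_0\leq i_1$, put $\psi_{i_1}:=\chi_{i_1}$ and
$\psi_i:=\max\{\chi_i,e^{(\tau_{i+1}-\tau_i)D\Delta}\psi_{i+1}\}$ for $i<i_1$. By Lemma~\ref{lem:heat}, each $(\psi_i,-\tau_i)$ is a minorant. One more application of that lemma and the Markov property give
\begin{equation}\label{eq:hit}
	v(0,0)\geq(e^{\tau_{i_0}D\Delta}\psi_{i_0})(0)\geq L\,\PP(E_{i_0}\cup\dots\cup E_{i_1}).
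\end{equation}

We estimate this probability by the second moment method, cf.\ \cite{KS}. Put
\[
	\gamma_i:=\frac{|y_i|^2}{4D\tau_i},\qquad w_i:=e^{-\ell\gamma_i}=e^{-\lambda g(16^i\sigma)},\qquad
	S:=\sum_{i=i_0}^{i_1}w_i.
\]
The vectors $X(\tau_i)/\sqrt{2D\tau_i}$ are standard Gaussian, so
$\PP(E_i)\geq c\exp(-(\sqrt{2\gamma_i}+1)^2/2)\geq c'w_i$. For $i\neq j$ their correlation is $\varrho=4^{-|i-j|}$. Their joint density, divided by the product of the marginal densities, is
\[
	(1-\varrho^2)^{-n/2}\exp\frac{2\varrho\,z\cdot z'-\varrho^2(|z|^2+|z'|^2)}{2(1-\varrho^2)}
	\leq Ce^{\varrho(|z|^2+|z'|^2)/2}.
\]
On $E_i$ we have $|z|^2/2\leq2\gamma_i+1$. If, say, $\gamma_i\geq\gamma_j$, then $4\varrho\leq1$ and convexity yield
\[
	w_iw_j\frac{\PP(E_i\cap E_j)}{\PP(E_i)\PP(E_j)}\leq Cw_iw_je^{4\varrho\gamma_i}
	\leq Cw_iw_j(1+4\varrho e^{\gamma_i})\leq C(w_iw_j+4\varrho w_j).
\]
Thus $\sum_iw_i\mathbf 1_{E_i}/\PP(E_i)$ has mean $S$ and second moment at most $C(S^2+S)$. By the Cauchy--Schwarz inequality,
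\begin{equation}\label{eq:second}
	\PP(E_{i_0}\cup\dots\cup E_{i_1})\geq cS/(1+S).
\end{equation}

Let $\lambda<\Lambda(0,0)$ and $\ell=2$. Then $\int_1^{16}\sum_{i\in\mathbb Z}e^{-\lambda g(16^i\sigma)}d\sigma/\sigma>1$. Hence $S>1/\log16$ for some $\sigma$, $i_0$ and $i_1$, and $v(0,0)\geq c\lambda^{\alpha/2}$ follows.

Next let $\lambda<\lambda_*$, and choose an integer $N$ with $\lambda':=16^{1/N}\lambda<\lambda_*$. By \eqref{eq:g}, $\lambda'g(\tau)\geq\lambda g(16^{j/N})$ for $16^{j/N}\leq\tau\leq16^{(j+1)/N}$. Therefore $\sum_{j\geq0}\exp(-\lambda g(16^{j/N}))=\infty$. Selecting a residue class of $j$ modulo $N$, we find $\sigma$ with $\sum_{i\geq0}w_i=\infty$. By \eqref{eq:second}, infinitely many $E_i$, $i\geq0$, occur with positive probability. The tail $\sigma$-field of Brownian motion is trivial, so this probability is one. Now \eqref{eq:hit} gives $v(0,0)\geq L$. Let $\ell\downarrow1$ and $\lambda\uparrow\lambda_*$.
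\end{proof}

\subsection{Comparison of singular solutions}
The next proof uses almost-maximum points, in the manner of the Omori--Yau principle.

\begin{lemma}\label{lem:comp}
Let $t_0<t_1$ be finite and let $h>0$. Let $\rho:\R^n\times(t_0,t_1+h)\to[0,\infty)$ be lower semicontinuous, $1$-Lipschitz in $x$ and nonincreasing in $t$. For $t_0<t<t_1$, let $v_1$ be a positive classical solution in $\{\rho>0\}$ and let $v_2$ be a super-solution in $\R^n$. Assume that one of them is monotone and that
\[
	v_1(x,t)\leq C\rho(x,t)^{-\alpha},\qquad v_2(x,t)\geq C^{-1}\rho(x,t+h)^{-\alpha},\qquad
	\limsup_{t\downarrow t_0}\sup_{\rho(\cdot,t)>0}\frac{v_1}{v_2}\leq1.
\]
Then $v_1\leq v_2$ in $\{\rho>0\}$.
\end{lemma}

\begin{proof}
We have $v_1/v_2\leq C^2$. If the claim fails, then $S:=\sup e^{-\varepsilon(t-t_0)}v_1/v_2\in(1,\infty)$ for some $\varepsilon>0$. Put $w:=S^{-1}e^{-\varepsilon(t-t_0)}v_1\leq v_2$, and choose points $(x_k,t_k)$ at which $w/v_2\to1$. By the last hypothesis, $t_k\geq t_0+2h'$ for some $h'\in(0,h]$ and all large $k$.

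For each $k$, translate and apply \eqref{eq:scale} with $T=1$, so that $x_k=0$ and $\rho(0,t_k)=1$. The hypotheses are preserved. Choose $\delta_k\in(0,t_1-t_k)$ such that $\rho>1/3$ on $E_k:=\overline{B_{1/2}}\times[t_k-h',t_k+\delta_k]$. On $E_k$ we also have $\rho(x,t+h)\leq\rho(x,t_k)\leq3/2$. So $v_1$ is bounded above and $v_2$ is bounded away from zero on $E_k$, uniformly in $k$. In particular, $\eta_k:=(v_2-w)(0,t_k)+1/k\to0$. Put
\[
	\varphi:=w-\eta_k\left(4|x|^2+\frac{(t_k-t)_+^2}{h'^2}+\frac{(t-t_k)_+^2}{\delta_k^2}\right).
\]
Then $v_2-\varphi$ is at least $\eta_k$ on $\partial E_k$ and smaller than $\eta_k$ at $(0,t_k)$. So it has an interior minimum, at which $0\leq v_2-w\leq\eta_k$. At this point $w$ and $v_2$ lie between positive constants, and $v_1\geq Sw\geq v_2$ for large $k$.

Put $q:=S^{-1}e^{-\varepsilon(t-t_0)}\partial_tv_1$. At the minimum,
\[
	\varphi_t\leq q-\varepsilon w+2\eta_k/h',\qquad\Delta\varphi=b(v_1)q-8n\eta_k.
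\]
If $v_1$ is monotone, then $q\geq0$. If $v_2$ is monotone, then $\varphi_t\geq0$, and again $q\geq0$ for large $k$. Hence $b(v_1)q\geq b(v_2)q$, and $b(v_2)\varphi_t\geq\Delta\varphi$ yields
\[
	b(v_2)(\varepsilon w-2\eta_k/h')\leq8n\eta_k.
\]
This is false for large $k$.
\end{proof}

\begin{proposition}\label{pro:comp}
Let $v$ and $\tilde v$ be snaking solutions for the same family on $J=(t_0,t_1)$, $t_0>-\infty$, and let one of them be monotone. Suppose that, for some $M\geq0$ and $C>0$, we have $\tilde v\geq M^m$ and
\begin{equation}\label{eq:start}
	v\leq M^m+C\big((t-t_0)/d^2\big)^{\alpha/2}.
\end{equation}
Then $v\leq\tilde v$ in $Q$.
\end{proposition}

\begin{proof}
We may assume $t_1<\infty$. Put $v_2(x,t):=\tilde v(x,t+2h)$. By \eqref{eq:rad},
\[
	v_2(x,t)\geq\max\{M^m,c_0h^{\alpha/2}d(x,t+h)^{-\alpha}\}.
\]
Hence $v/v_2\leq1+C'((t-t_0)/h)^{\alpha/2}$. Apply Lemma~\ref{lem:comp} on $(t_0,t_1-2h)$, with $\rho=d$ if $M=0$ and $\rho=\min\{d,1\}$ if $M>0$. Then let $h\to0$.
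\end{proof}

\section{Proof of the main theorem}
Proposition~\ref{pro:lower} gives the lower bounds in (i) and the necessity of $\lambda_*<\infty$. From now on, let $\lambda_*<\infty$.

\subsection{Existence}\label{sec:exist}
Fix $M\geq M_*$ and $t_0\in\R$. Let $F_j$ be the convolution of $j^{n+1}\mathbf 1_{\{d\leq2/j\}}$ with a mollifier supported in $B_{1/j}\times(0,1/j)$. Then $F_j$ is monotone, vanishes where $d\geq3/j$, and equals $j^{n+1}$ where $d(x,t-1/j)\leq1/j$. The problem
\[
	u_t=\Delta u^m+F_j\quad\mbox{in }\R^n\times(t_0,\infty),\qquad u(\cdot,t_0)=M+1/j
\]
has a smooth solution $u_j$ between $M+1/j$ and $M+1/j+j^{n+1}(t-t_0)$, since the equation is uniformly parabolic in this range on bounded time intervals. Comparison with time translates shows that $u_j$ is monotone.

Let $y\in\Gamma(s)$, $\rho>0$ and $t_0<s<s'<t'$, and take $f$ from Lemma~\ref{lem:sub} with $\delta=1/j$. For large $j$, we have $\cL((t-s')^{\alpha/2}f)\leq F_j$ in $B(y,3\rho)\times(s',t')$. Hence $u_j^m\geq c_0(t-s')^{\alpha/2}\rho^{-\alpha}$ in $B(y,2\rho)\times(s',t')$. Where $d(x,t)>6/j$, Lemma~\ref{lem:upper} applies with $R=d(x,t)/2$. Consequently a limit $V_{t_0}$ of the $u_j^m$ is a monotone snaking solution on $(t_0,\infty)$ which satisfies $V_{t_0}\geq M^m$ and \eqref{eq:start}.

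Apply Lemma~\ref{lem:upper} to $V_{t_0}$ with $R(\tau)=d(x,t-\tau)$ and $\lambda>\Lambda(x,t)$, and let $\tau_0\uparrow t-t_0$. Replacing $R$ by $R/2$ and $\lambda$ by $4\lambda$, we can bound the initial supremum by \eqref{eq:start}, and we obtain
\[
	V_{t_0}\leq M^m+C_0(4\Lambda)^{\alpha/2}\qquad\mbox{in }Q\cap\{t>t_0\}.
\]
By Lemmas~\ref{lem:lambda} and \ref{lem:rad}, a limit $v_M=u_M^m$ of $V_{t_0}$ as $t_0\to-\infty$ is a monotone snaking solution in $\R^{n+1}$. It satisfies $u_M\geq M$ and, by Proposition~\ref{pro:lower}, also \eqref{eq:two}.

Let $M'>M$. Choose $\lambda>\lambda_*$, $\eta<1$ and $\ell>1$ with $(4m\ell\lambda/\eta^2)^p=M'$. Use Lemma~\ref{lem:super} with $R(\sigma)=d(0,-\sigma)$ on $I=[\sigma_0,\infty)$, where $\sigma_0$ is large. The set $\{Z\leq1,\ t_0\leq t\leq-\ell\sigma_0\}$ is a compact subset of $Q$. On it, $V_{t_0}$ attains the initial value $M^m$ continuously, so $V_{t_0}\leq\overline v$. Therefore
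\[
	M\leq u_M\leq M'(1-Z^{1-m})_+^{-p}\qquad\mbox{for }t<-\ell\sigma_0.
\]
Since $M'$ is arbitrary, $u_M(\cdot,t)\to M$ locally uniformly as $t\to-\infty$.

\subsection{Uniqueness}
We use the equicontinuity of bounded solutions \cite{DGV,Sa}: a positive solution in $B_1\times(-1,0]$ which is bounded by $L$ has, on $B_{1/2}\times(-1/2,0]$, a modulus of continuity depending only on $n$, $m$ and $L$.

Let $u$ be a snaking solution satisfying \eqref{eq:past}. We show that $u=u_M$ for some $M$. This also proves the uniqueness in (ii).

\emph{Step 1: $u$ is almost constant on large balls.}
Let $\tau$ be large, $R:=d(0,-\tau)/4$ and $N:=n+\alpha$. By \eqref{eq:past},
\[
	S:=\sup\big\{(1-|x|/(2R))^Nv(x,t);|x|<2R,\ t\leq-\tau\big\}<\infty.
\]
Choose $(x_1,t_1)$ in this region with $\delta^NL\geq S/2$, where $\delta:=1-|x_1|/(2R)$ and $L:=v(x_1,t_1)$. The function
\[
	\tilde v(y,t):=L^{-1}v(x_1+\delta Ry,\ t_1+L^{2/\alpha}\delta^2R^2t)
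\]
is a solution bounded by $2^{N+1}$ in $B_1\times(-\infty,0]$, and $\tilde v(0,0)=1$. So $\tilde v\geq1/2$ on $\overline{B_c}\times[-c,0]$ for some $c=c(n,m)$.

Outside $B_c$, compare the super-solution $\tilde v$ with \eqref{eq:ext}, where $s=-c$. The unbounded domain is harmless, since this sub-solution is monotone and decays, so an arbitrarily small constant may be subtracted from it. At $y=-x_1/(\delta R)$ we have $|y|\leq2/\delta$, and we obtain $v(0,t_1)\geq c'\delta^NL\geq c'S/2$.

By \eqref{eq:past}, $S$ is thus bounded independently of $\tau$. Hence the functions $v(Ry,-\tau+R^2t)$ are uniformly bounded in $B_1\times(-1,0]$. By equicontinuity and \eqref{eq:fast}, there are $\tau_k\to\infty$ and $M$ such that
\begin{equation}\label{eq:flat}
	\sup_{|x|\leq L\sqrt{\tau_k}}|u(x,-\tau_k)-M|\to0\qquad\mbox{for every }L>0.
\end{equation}
By (i), $M\geq M_*$.

\emph{Step 2: $u\geq u_M$.}
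Let $0<M'<M$. For large $L$ and $k$, compare $v$ with \eqref{eq:ball}, taking $M'$ in place of $M$, $s=-\tau_k$ and $R=L\sqrt{\tau_k}$. Letting $k\to\infty$, $L\to\infty$ and $M'\uparrow M$, we get $u\geq M$ everywhere. Proposition~\ref{pro:comp} now gives $V_{t_0}\leq v$ in $Q\cap\{t>t_0\}$ for every $t_0$. Hence $u_M\leq u$ in $Q$.

\emph{Step 3: $u\leq u_M$.}
Fix $L,h>0$ and $t_1\in\R$, and let $R:=L\sqrt{\tau_k}$ with $k$ large. On $(-\tau_k,t_1)$ put
\[
	\rho:=\min\{d,(R-|x|)_+\},\qquad v_2(x,t):=v_M(x,t+2h)+z_{R,-2\tau_k}(x,t).
\]
Then $v_2$ is a monotone super-solution, and $v_2\geq c\rho(x,t+h)^{-\alpha}$ by \eqref{eq:rad} and \eqref{eq:z}. Lemma~\ref{lem:upper}, with the constant radius $\rho(x,t)\leq R$, and \eqref{eq:flat} give $v\leq C\rho^{-\alpha}$. Also $v_2\geq M^m+C_1L^{-\alpha}$. By \eqref{eq:fast} and \eqref{eq:flat}, it follows that $v<v_2$ on $\overline{B_R}$ for $t$ close to $-\tau_k$.

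Lemma~\ref{lem:comp} yields $v\leq v_2$ in $\{\rho>0\}$. Letting $k\to\infty$, we obtain
\[
	v(x,t)\leq v_M(x,t+2h)+2^{\alpha/2}C_1L^{-\alpha}\qquad\mbox{in }Q.
\]
Now let $h\to0$ and $L\to\infty$.

\subsection{The range $m>m_c$}
We use two known facts for $m_c<m<1$. The first is the elliptic Harnack inequality \cite[Chapter~6]{DGV}. There is $N=N(n,m)>1$ such that a positive solution in
\[
	B(x_0,N\rho)\times\{t;|t-t_0|<Nu(x_0,t_0)^{1-m}\rho^2\}
\]
satisfies $u(\cdot,t_0)\leq Nu(x_0,t_0)$ in $B(x_0,\rho)$.

The second is that the solution of the Cauchy problem with nontrivial data $0\leq\psi\in C_c(\R^n)$ is positive for all $t>0$, and is the limit of the solutions with zero Dirichlet data on expanding balls \cite{HP,Va}. Fix such a $\psi\leq1/2$ supported in $B_1$, and a Dirichlet solution $P$ with $P(0,8N)>0$.

Let $u$ be any snaking solution. After a translation, $(0,0)\in Q$. Fix $L>u(0,0)/P(0,8N)$ and put $r^2:=\tau/(8NL^{1-m})$. Suppose that $u(\cdot,-\tau)\geq L$ in $B_r$. Comparison with $LP(x/r,8N(t+\tau)/\tau)$ gives $u(0,0)\geq LP(0,8N)$, which is false. So $u(x_0,-\tau)<L$ for some $x_0\in B_r$.

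The Harnack cylinder at $(x_0,-\tau)$ with $\rho=2r$ lies in $B_{3Nr}\times(-3\tau/2,-\tau/2)$. By \eqref{eq:fast}, this set lies in $Q$ for large $\tau$. Hence $u(\cdot,-\tau)\leq NL$ in $B_r$ for all large $\tau$, which implies \eqref{eq:past}. The proof of Theorem~\ref{th:main} is complete. \qed

\section{Behavior near the singular set}

\subsection{Rescaling at the head and along the trail}
Both remaining theorems follow from one lemma.

\begin{lemma}\label{lem:blow}
Let $u$ be a snaking solution and let $\kappa>0$. Let $(x_k,t_k)\in Q$ and $s_k\in\R$ satisfy the following.
\begin{itemize}
\item[{\rm(i)}] $\theta$ is $C^1$ on $(s_k-\kappa,s_k+\kappa)$, and there is $a\neq0$ such that $\theta'(s_k+\delta_k)\to a$ whenever $\delta_k\to0$.
\item[{\rm(ii)}] $|\theta(s)-\theta(s_k)|\geq4\kappa\min\{1,|s-s_k|\}$ for $s\leq t_k+\kappa$.
\item[{\rm(iii)}] $u(\cdot,s_k-1)$ is bounded on $B(\theta(s_k),3\kappa)$, uniformly in $k$.
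\item[{\rm(iv)}] $x_k-\theta(s_k)\perp\theta'(s_k)$ and $\varepsilon_k:=|x_k-\theta(s_k)|+(s_k-t_k)_+\to0$.
\end{itemize}
Then $u(x_k,t_k)/U(x_k,t_k)\to1$, where $U$ is computed with $s(x_k)=s_k$.
\end{lemma}

\begin{proof}
We begin with a rough upper bound. Let $t>s_k-1$, $|x-\theta(s_k)|\leq\kappa$ and $0<d=d(x,t)\leq\kappa$. Put
\[
	\beta:=(t-s_k)_++\frac{|x-\theta(s_k)|+d}\kappa,\qquad\tau_0:=t-s_k+1,\qquad
	R(\tau):=d\max\{1,\tau/\beta\}.
\]
For $\beta\leq\tau\leq\tau_0$ and large $k$, (ii) gives $d(x,t-\tau)\geq\kappa(\tau-\beta)+d\geq d\tau/\beta$. Thus $R(\tau)\leq d(x,t-\tau)$ on $(0,\tau_0]$. Also $R(\tau_0)\leq d+\kappa\leq2\kappa$. With $\lambda=\beta/d^2$ we have $\lambda R(\tau)^2/\tau=\max\{\beta/\tau,\tau/\beta\}$. So Lemma~\ref{lem:upper} applies, and (iii) yields
\begin{equation}\label{eq:rough}
	v(x,t)\leq C+C_0(\beta/d^2)^{\alpha/2}.
\end{equation}

It suffices to prove the claim along a subsequence. We may assume that
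\[
	(x_k-\theta(s_k))/\varepsilon_k\to y_\infty\perp a,\qquad
	(t_k-s_k)/\varepsilon_k\to t_\infty\in[-1,\infty].
\]
Then $|y_\infty|+(-t_\infty)_+=1$. Put $T_k:=\varepsilon_k$ if $t_\infty<\infty$, and $T_k:=t_k-s_k$ otherwise. The functions
\[
	v_k(y,t):=(\varepsilon_k^2/T_k)^{\alpha/2}v(\theta(s_k)+\varepsilon_ky,\ s_k+T_kt)
\]
are snaking solutions for the rescaled paths, whose distance functions we call $d_k$. They satisfy \eqref{eq:rad} with the same constant. For bounded $y$, $t$ and $d_k$ (with $t>0$ if $t_\infty=\infty$), \eqref{eq:rough} becomes
\begin{equation}\label{eq:rough2}
	v_k\leq o(1)+C\left(\frac{t_++(\varepsilon_k/T_k)(|y|+d_k)}{d_k^2}\right)^{\alpha/2}.
\end{equation}
By (ii), among the parameters $s\leq t_k+\kappa$, only those with $|s-s_k|=O(\varepsilon_k)$ give points in a bounded range of $y$. By (i), $(\theta(s_k+\varepsilon_k\sigma)-\theta(s_k))/\varepsilon_k\to\sigma a$ locally uniformly in $\sigma$.

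Suppose that $t_\infty<\infty$. Then $d_k$ converges locally uniformly in $\R^{n+1}$ to the distance function of the path $t\mapsto ta$. By \eqref{eq:rad} and \eqref{eq:rough2}, a limit of the $v_k$ is a snaking solution for this path, and it tends to $0$ locally uniformly as $t\to-\infty$. By Theorem~\ref{th:main}(ii), it is the wave \eqref{eq:wave}. The point $(y_\infty,t_\infty)$ lies off the singular set of the wave. Hence both $\varepsilon_k^pu(x_k,t_k)$ and $\varepsilon_k^pU(x_k,t_k)$ converge to the value of \eqref{eq:wave} at this point.

Suppose that $t_\infty=\infty$. Then $d_k\to\dist(y,\R a)$ locally uniformly in $\R^n\times(0,1]$. A limit of the $v_k$ is a snaking solution on $(0,1)$ for the constant family $\R a$, and it satisfies \eqref{eq:start} with $M=t_0=0$. Proposition~\ref{pro:comp}, used in both directions, identifies it with the monotone solution \eqref{eq:line}. Near $y_\infty$, parabolic estimates give convergence up to $t=1$. Thus $(\varepsilon_k^2/T_k)^pu(x_k,t_k)\to(2A)^p$. The same holds for $U$, since $\sqrt{r^2+\sigma^2}+\sigma\sim r^2/(2|\sigma|)$ as $\sigma/r\to-\infty$.
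\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:profile}]
Let $Q\ni(x_k,t_k)\to(\theta(s_*),t_*)$ and $s_k:=s(x_k)$. Then $s_k\to s_*$, so (i) and (iv) of Lemma~\ref{lem:blow} hold. By \eqref{eq:fast}, $|\theta(s)|\to\infty$ as $s\to-\infty$. The assumptions on $\theta$ and compactness then give (ii) for small $\kappa$ and large $k$. Finally, (iii) follows from (ii) and the continuity of $u$ in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Clearly (c) implies (a). Assume (a), and set $u:=\infty$ outside $Q$. By \eqref{eq:chord}, $s(x)\to s$ as $x\to\theta(s)$, and the speed lies between positive constants. We have
\[
	\sqrt{r^2+\sigma^2}+\sigma\leq r+2\sigma_+,\qquad
	\sqrt{r^2+\sigma^2}+\sigma\leq r^2/(2|\sigma|)\quad(\sigma<0).
\]
Since $\{r>0\}$ is dense, the first inequality shows that $u\to\infty$ at $\partial Q$. The second, together with $r(x)\leq d(x,s)$, gives (ii) of Definition~\ref{def:snake}. So $u$ is a snaking solution.

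For each $t$, choose $x_t$ off the curve and so close to $\theta(t+\delta/2)$ that $(x_t,t)\in N_\delta$ and $s(x_t)\geq t+\delta/4$. Then $u(x_t,t)$ and $|x_t-\theta(t)|$ are bounded in $t$. By Theorem~\ref{th:main}(i), so is $\Lambda(x_t,t)$. Now (b) follows from
\[
	d(\theta(t),t-\tau)^2\geq\tfrac12d(x_t,t-\tau)^2-|x_t-\theta(t)|^2.
\]

Assume (b). Then $\lambda_*<\infty$ by Lemma~\ref{lem:lambda}. Let $S$ be the supremum in (b), and put $g_s(\tau):=d(\theta(s),s-\tau)^2/\tau$. There is $c>0$ such that $g_s(\tau)\geq c$ for all $s\in\R$ and $\tau\geq1$. This follows from \eqref{eq:g} with $N=2S$ if $\tau\geq e^{2S}$, and from \eqref{eq:chord} otherwise. Hence
\[
	\int_1^\infty e^{-\lambda'g_s(\tau)}\frac{d\tau}\tau\leq Se^{-c(\lambda'-\lambda)}\qquad\mbox{for }\lambda'>\lambda.
\]
For $x\in B(\theta(s),3\kappa)$, \eqref{eq:chord} gives $d(x,s-1-\tau)\geq\max\{\kappa,d(\theta(s),s-\tau)/4\}$. So $\Lambda(x,s-1)$ is bounded, uniformly in such $x$ and $s$. By \eqref{eq:two}, so is $u_M(x,s-1)$.

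If (c) failed, there would be $(x_k,t_k)\in N_{1/k}$ at which $|u_M/U-1|>\varepsilon$. Along a subsequence, $\theta'(s(x_k))$ converges. Then all the hypotheses of Lemma~\ref{lem:blow} hold, a contradiction.
\end{proof}

\subsection{Curves with a uniform tubular neighborhood}\label{sec:examples}
In \cite{FKTY}, $\xi$ is injective, $|\xi'|=1$, $|\xi''|,|\xi'''|\leq K$, and each point within a fixed distance of the curve has exactly one nearest point on it. We check that $\theta(t)=\xi(ct)$ satisfies \eqref{eq:chord}, so that Theorem~\ref{th:uniform} applies.

We have $|\xi(s)-\xi(s')|\geq|s-s'|/2$ for $|s-s'|\leq1/K$. Let $\delta<1/(16K)$ be smaller than the width of the neighborhood, and suppose that $|\xi(s)-\xi(s')|<\delta$. Two parameters in $\xi^{-1}(\overline{B(\xi(s),2\delta)})$ differ by at most $8\delta$ or by more than $1/K$. So this set splits into countably many compact clusters with disjoint images.

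The curve is a closed set, and the nearest point map is continuous. It sends the segment from $\xi(s)$ to $\xi(s')$ to a continuum covered by these images. By Sierpi\'nski's theorem, a continuum has no nontrivial countable partition into closed sets. Hence $|s-s'|\leq8\delta$, and \eqref{eq:chord} follows.

Two planar examples show that (b) is a real restriction. For a hairpin, made of two parallel half-lines joined by a smooth turn, $|\theta(t)-\theta(-t)|$ is bounded. Then $d(\theta(t),t-\tau)$ is bounded for $\tau\leq2t$, so (b) fails. Here $\lambda_*=0$, and the solutions $u_M$ have the profile $U$ locally but not uniformly. For a double Archimedean spiral, $|\theta(t)|^2\leq C|t|$ for large $|t|$. Then $\lambda_*=\infty$, and there is no snaking solution at all.

\section{Discussion}
The comparison principle also gives the large-time behavior, whether or not the head stops. Let $\Gamma_\infty$ be the closure of $\theta(\R)$, and put $d_\infty:=\dist(\cdot,\Gamma_\infty)$.

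\begin{proposition}\label{pro:large}
In the setting of Theorem~\ref{th:main}, every snaking solution satisfies $t^{-p}u(\cdot,t)\to F^{1/m}$ locally uniformly in $\R^n\setminus\Gamma_\infty$ as $t\to\infty$. Here $F$ is the unique solution of $\Delta F=pF^{1/m}$ in $\R^n\setminus\Gamma_\infty$ for which $d_\infty^\alpha F$ lies between two positive constants.
\end{proposition}

\begin{proof}
Assume $\Gamma_\infty\neq\R^n$. Use \eqref{eq:rad}, and use Lemma~\ref{lem:upper} from time $0$ with $R=d_\infty(x)/2$. They show that every limit of $T^{-\alpha/2}v(x,Tt)$ as $T\to\infty$ is comparable to $(t/d_\infty^2)^{\alpha/2}$ and is a snaking solution on $(0,\infty)$ for the constant family $\Gamma_\infty$. The limits obtained from $v_M$ are monotone. By Proposition~\ref{pro:comp}, all limits therefore coincide. The common limit is invariant under the rescaling, so it equals $t^{\alpha/2}F(x)$, and \eqref{eq:sep} gives the equation for $F$. Uniqueness of $F$ follows from Proposition~\ref{pro:comp} as well.
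\end{proof}

The proof of Theorem~\ref{th:main} used only Condition~\ref{con:sets}. So the theorem holds for singular sets of other dimensions, with $C$ depending also on $\nu$ and $K$. It covers expanding $\nu$-dimensional sets satisfying that condition when $m>(n-\nu-2)/(n-\nu)$. Taking $\nu=0$, it covers every nondecreasing family of nonempty sets with closed graph when $m>m_c$.

We leave one question open. For $m_*<m\leq m_c$, we do not know whether some snaking solution violates \eqref{eq:past}. This plays no role in the existence criterion, in Theorems~\ref{th:profile} and \ref{th:uniform}, or in Proposition~\ref{pro:large}.

\appendix
\section{The range $m\leq m_*$}\label{sec:app}
Let $n\geq4$ and $0<m\leq m_*$, so that $2p\leq n-1$. Let $\theta$ be locally rectifiable, with $|\theta(t)|\to\infty$ as $t\to-\infty$. Then every positive classical solution in $Q$ is bounded on bounded subsets of $Q$. In particular, there is no snaking solution. This follows from the cut-off argument of Herrero and Pierre \cite{HP}, which we recall.

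Given $R$ and $t_1$, choose $t_0<t_1$ with $\Gamma(t_0)\cap\overline{B_R}=\emptyset$, and put $E:=\theta([t_0,t_1])$. Let
\[
	\overline u^m:=z_{R,t_0-1}+\max_{\overline{B_R}}u^m(\cdot,t_0),\qquad w:=(u-\overline u)_+,
\]
with $w:=0$ outside $B_R$. Off $E$, Kato's inequality gives $w_t\leq\Delta(u^m-\overline u^m)_+$, and $(u^m-\overline u^m)_+\leq w^m$. Let $0\leq\eta\leq1$ be smooth and vanish near $E$. Testing with $\eta^{2p}$ and using H\"older's inequality, we obtain
\[
	\int w(\cdot,t)\eta^{2p}dx\leq C(t-t_0)^p\int(|\Delta\eta|+|\nabla\eta|^2)^pdx,\qquad t_0<t<t_1.
\]
Let $\eta_i$ pass from $0$ to $1$ in the shell $4^{-i-1}<\dist(x,E)<4^{-i}$, with $|\Delta\eta_i|+|\nabla\eta_i|^2\leq C16^i$. This shell has volume at most $C4^{-i(n-1)}$. For $\eta=N^{-1}\sum_{i=N+1}^{2N}\eta_i$, the last integral is therefore at most $CN^{1-p}$. Letting $N\to\infty$ gives $u\leq\overline u$ off the null set $E$. By continuity, this holds in $Q\cap(B_R\times(t_0,t_1))$.

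\end{document}
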